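\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{{\rm op}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sK}{{\sf K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A continuous family of boundary fields in a sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Abelian sandpile on the half--plane when boundary sites may topple with a bias. This gives a one--parameter family of boundary conditions, which contains the closed one. For any number of open and biased segments inserted in an open boundary, we prove an asymptotic formula, constant included, for the number of recurrent configurations. The result is a $c=-2$ Coulomb gas correlator of boundary fields of weights $\lambda(\lambda+1)/2$, with $-1\le\lambda<1$. As special cases we prove the two 4--point functions of the weight $-1/8$ field that Piroux and Ruelle tested numerically, and a 3--point function of the weight $3/8$ field that Ruelle obtained from numerical fits. We also derive the joint correlators with any number of bulk mass insertions and unit height defects.
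\end{abstract}

\section{Introduction}

Logarithmic conformal field theories (LCFT) \cite{gur} are expected to describe lattice models whose variables obey global constraints. Their boundary sectors are much harder to classify than those of ordinary rational theories. Lattice models are therefore a useful guide to the boundary conditions that exist and to the fields that connect them.

The Abelian sandpile model \cite{btw} is well suited to this purpose, because its partition functions are determinants. Piroux and Ruelle \cite{pr} related the model on the upper half--plane (UHP), with open and closed boundary segments, to an LCFT with $c=-2$. From the field theory they obtained the 4--point functions of the weight $-1/8$ field $\mu$ that exchanges the two conditions. They also obtained the 1--point functions of the unit height and of the mass insertion $\omega$ in presence of two fields $\mu$. These predictions were compared with numerical determinants. Ruelle \cite{wind} later found two more boundary conditions, the left and right winds. In both works the determinants for more than one segment could only be treated numerically, since they are not of Toeplitz form.

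We evaluate these determinants for any number of segments, and for a larger class of boundary conditions. Let a boundary site send $u$ grains up, $r$ to the right and $l$ to the left when it topples. The bias survives in the scaling limit through an angle $\pi\alpha$, with $\cot\pi\alpha=(l-r)/u$. If $\alpha$ drops by $\lambda_i$ at the points $x_i$, we prove that the partition function is asymptotic, up to explicit local factors, to
\begin{equation}
\cZ=\prod_{i<j}(x_j-x_i)^{\lambda_i\lambda_j}\;
\Big|\det\Big[\oint_{C_a}\frac{\dd\zeta}{2\pi i}\,\zeta^{b-1}\prod_i(\zeta-x_i)^{\lambda_i}\Big]_{a,b=1}^g\Big| .
\label{Z}
\end{equation}
The contours surround the $g$ maximal stretches of boundary that are not open. This is a correlator of primary fields of weights
\begin{equation}
h_i=\tfrac12\lambda_i(\lambda_i+1).
\label{h}
\end{equation}
For integer toppling rules these weights are dense in $[-1/8,1]$. In particular, the boundary fields of the sandpile are not confined to the Kac table.

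Section 2 recalls the model and earlier work. Section 3 defines the biased boundaries and states the asymptotic formula, which is proved in Section 4 and the Appendix. Section 5 draws the consequences for the boundary fields, and Section 6 adds the bulk fields.

\section{Background}

Each site $i$ of a finite grid carries a height $h_i$, and is stable if $1\le h_i\le\Delta_{ii}$. An unstable site topples, which changes every $h_j$ into $h_j-\Delta_{ij}$. The toppling matrix $\Delta$ has non--positive off--diagonal entries and non--negative row sums, and need not be symmetric. If sand can leave the system from every starting site, the number of recurrent configurations is $Z=\det\Delta$ \cite{dhar}. This is also the number of spanning trees oriented towards the sink.

We work on $\Z\times\Z_{>}$, viewed as a subset of the complex plane and obtained as a limit of rectangles whose three other sides are open. In the bulk, $\Delta$ is the discrete Laplacian. A boundary site which gives one grain to each of its three neighbours is open if $\Delta_{ii}=4$ and closed if $\Delta_{ii}=3$. For a fully open boundary, $\Delta_\op^{-1}(z,w)=\phi(z-w)-\phi(z-\bar w)$. The planar kernel $\phi$ takes the values $0,-\frac14,-\frac1\pi,\frac2\pi-1$ at $0,1,1+i,2$, and satisfies \cite{fu}
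\begin{equation}
\phi(z)=-\frac1{2\pi}\log|z|+1-\gamma_0+{\rm const}\,\frac{{\rm Re}\,z^4}{|z|^6}+O(|z|^{-4}),
\qquad \gamma_0=1+\frac{\gamma+\frac32\log2}{2\pi},
\label{phi}
\end{equation}
where $\gamma$ is Euler's constant.

The weight of $\mu$ was found in \cite{r} by applying Widom's theorem on Toeplitz determinants \cite{widom} to one closed segment. One segment of wind was treated in \cite{wind} by means of \cite{es}. Other continuous deformations of the boundary toppling rules were considered in \cite{alm}. The subject is reviewed in \cite{large}.

Several rigorous results concern open and closed boundaries. Izyurov and Khristoforov \cite{ik} obtained the asymptotics of $\det\Delta$ on bounded polygonal surfaces with mixed Dirichlet and Neumann conditions, with a constant term given by a zeta--regularized determinant. Liu, Peltola and Wu \cite{lpw} showed that crossing probabilities of spanning trees converge to ratios of ${\rm SLE}_8$ partition functions. These are period determinants of the type (\ref{Z}) with all $\lambda_i=-1/2$. Scaling limits of local observables such as the unit height are established in \cite{durre,acr} for a fully open boundary. In all these works the Laplacian is self--adjoint.

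The continuum objects that we shall meet are also known. The weights (\ref{h}) are those of the twist fields of symplectic fermions \cite{kausch}, and (\ref{Z}) is an integral of Dotsenko--Fateev type \cite{df}. Boundary conditions with twisted sectors at $c=-2$ appear in \cite{cqs}, and continuous families of boundary conditions for loop models in \cite{js}. The link between oblique reflection and Schwarz--Christoffel maps is classical, see for instance \cite{dub}. Our contribution is to realize such a family in the sandpile, and to derive its multipoint correlators from the lattice.

\section{Biased boundary conditions}

A conservative boundary site of type $(u,r,l)$ has $\Delta_{ii}=u+r+l$, and entries $-u,-r,-l$ towards its upper, right and left neighbours. The three numbers are non--negative. They are integers in the sandpile, but the derivations hold for real values. We exclude the case $u=0$, $r=l$, and set
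\begin{equation}
l-r+iu=\kappa\,e^{i\pi\alpha},\qquad \kappa>0,\quad 0\le\alpha\le1 .
\end{equation}
The closed condition $(1,1,1)$ has $\alpha=1/2$. The left wind $(0,0,1)$ has $\alpha=0$, and the right wind $(0,1,0)$ has $\alpha=1$.

Integers $0=x_1<\dots<x_N$, called junctions, cut the boundary into segments $I_j=\{x_j,\dots,x_{j+1}-1\}$ and two half--lines. The half--lines are open. Each segment is either open or conservative of a single type, and no junction is open on both sides. We write $X$ for the set of conservative sites. The maximal runs of conservative segments define closed real intervals $J_1,\dots,J_g$ with junctions as endpoints, which we call blocks.

In the scaling limit the types are fixed, $n\to\infty$, and all $|I_j|$ lie between $n/C$ and $Cn$. Here and below, $C$ denotes constants independent of $n$.

Let $\alpha_i^-$ and $\alpha_i^+$ be the values of $\alpha$ on the left and on the right of $x_i$. By convention, $\alpha_i^-=0$ if the left side is open, and $\alpha_i^+=1$ if the right side is open. The charge of the junction is
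\begin{equation}
\lambda_i=\alpha_i^--\alpha_i^+ .
\end{equation}
We assume $\lambda_i<1$, and fix $0<\epsilon\le1$ such that $-1\le\lambda_i\le1-\epsilon$ for all $i$. This only excludes two adjacent segments with $u=0$ that drift towards each other, and it guarantees that sand can always reach the sink.

The charges in a block add up to $-1$. Hence $W(\zeta)=\prod_i(\zeta-x_i)^{\lambda_i}$ is single--valued outside the blocks, with $W\sim\zeta^{-g}$ at infinity. Let $C_a$ be an anticlockwise contour around $J_a$. The determinant in (\ref{Z}) is
\begin{equation}
\Pi=\oint_{C_1}\!\!\cdots\oint_{C_g}\;\prod_{a<b}(s_b-s_a)\prod_a W(s_a)\,\frac{\dd s_a}{2\pi i}.
\label{Pi}
\end{equation}

It never vanishes. To see this, write $W=\prod_aW_a$, with one factor per block. The argument of $W_a$ takes the boundary values $-\pi$, $\pi(\alpha-1)$ and $0$, so that ${\rm Im}\,W_a\le0$ on the UHP. As $W_a\sim1/\zeta$, it follows that $W_a=\int\dd\nu_a(s)/(\zeta-s)$ for a probability measure $\nu_a$ on $J_a$. For a real polynomial $p$, the period $\frac1{2\pi i}\oint_{C_a}Wp$ equals $\int p\prod_{b\ne a}W_b\,\dd\nu_a$. It is real, and can vanish only if $p$ has a zero in $J_a$. A non--zero $p$ of degree less than $g$ cannot have a zero in every block, so $\Pi\ne0$. By homogeneity and compactness, $|\Pi|$ is of exact order $n^{-g(g-1)/2}$.

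We now reduce $Z/Z_\op$ to a finite determinant. A function $f=\sum_mf_m\sigma^m$ of $\sigma=e^{ik}$ will be identified with the matrix $(f_{x-y})$. Let $q(k)\le1$ solve $q+1/q=4-2\cos k$. Then $\Delta_\op^{-1}(x+im,y+i)=(q^m)_{x-y}$. Since $\Delta$ and $\Delta_\op$ differ only in the rows of $X$,
\begin{equation}
\frac Z{Z_\op}=\det M,\qquad M=(\Delta\Delta_\op^{-1})_{x,y\in X}.
\end{equation}
A row of $M$ of type $(u,r,l)$ is taken from the symbol $q\,[u(1-q)+r(1-1/\sigma)+l(1-\sigma)]$. Using $1-q=2\sqrt q\,\sin\frac k2$ for $0\le k\le2\pi$, we write this symbol as $e^{t}\,b_\alpha$, where
\begin{align}
b_\alpha&=(1-\sigma)^{1-\alpha}(1-1/\sigma)^{\alpha}=2\sin\tfrac k2\;e^{i(\pi-k)(\alpha-1/2)},\\
t&=\log q+\log\big[u\sqrt q+re^{i(\pi-k)/2}+le^{-i(\pi-k)/2}\big]-i(\pi-k)(\alpha-\tfrac12).
\end{align}
The bracket has positive real part on $(0,2\pi)$ and does not vanish at the endpoints. So $t$ is smooth on $[0,2\pi]$, and it equals $\log\kappa$ at both ends. Its Fourier coefficients therefore satisfy $t_m=O(m^{-2})$. We put $t=0$ on the open parts of the boundary, and write $t^{(j)}$ for the function attached to $I_j$.

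Our main result is that, in the scaling limit,
\begin{equation}
\boxed{\;\frac Z{Z_\op}=(1+o(1))\;\prod_je^{t^{(j)}_0|I_j|}\;\prod_iA_i\;\;\cZ(x_1,\dots,x_N).\;}
\label{main}
\end{equation}
If $t$ and $t'$ are the functions on the left and on the right of $x_i$, and $G$ is the Barnes function, the constants are
\begin{equation}
A_i=G(1-\lambda_i)\,{\cal E}_i,\qquad
{\cal E}_i=\exp\sum_{m\ge1}\big[\lambda_i(t_{-m}+t'_m)+m\,t_{-m}(t_m-t'_m)\big].
\label{A}
\end{equation}
The proof uses no property of the functions $t$ other than $t_m=O(m^{-2})$.

\section{The lattice determinant}

We follow the strategy used for Toeplitz determinants with Fisher--Hartwig singularities \cite{basor,bs}. We first solve exactly the model with $t=0$, whose matrix we call $M_0$. We then show that the factors $e^t$ only have local effects.

Suppose first that $0<\alpha<1$ on all conservative segments. The Fourier coefficients of $b_\alpha$ are $\sin\pi\alpha/[\pi(m+\alpha)(1-m-\alpha)]$. For a vector $\psi$ supported in $X$, this gives
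\begin{equation}
(b_\alpha\psi)(y)=\frac{\sin\pi\alpha}\pi\,R(y+\alpha),\qquad
R(\zeta)=\sum_{x\in X}\psi_x\Big(\frac1{\zeta-x}-\frac1{\zeta-x-1}\Big).
\label{R}
\end{equation}
The matrix $M_0$ has negative off--diagonal entries and positive row sums. Hence $\det M_0>0$, and $M_0^{-1}$ has non--negative entries.

Let $Y=X\cup(X+1)$ be the set of integers in the blocks. The functions $R$ in (\ref{R}) are exactly the rational functions that vanish at infinity, have at most simple poles in $Y$, and have zero periods around all $C_a$. With $\xi_x=x+\alpha_x$, where $\alpha_x$ is the value of $\alpha$ at $x$, put
\begin{equation}
\widehat W(\zeta)=\frac{\prod_{x\in X}(\zeta-\xi_x)}{\prod_{y\in Y}(\zeta-y)},\qquad E(\zeta)=\widehat W(\zeta)\sin\pi\zeta .
\end{equation}
At distances of order $n$ from the blocks, $\log\widehat W$ is a Riemann sum, and $\widehat W=W(1+O(1/n))$. If $\widehat\Pi$ denotes (\ref{Pi}) with $\widehat W$ in place of $W$, then $\widehat\Pi=\Pi\,(1+O(1/n))$. Writing the product over each segment in terms of Gamma functions, we also get, for any choice of $i$,
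\begin{equation}
E(\zeta)=\pm\pi\,e_i(\zeta-x_i)\prod_{j<i}\frac{\Gamma(1+\zeta-x_j-\alpha_j^+)}{\Gamma(1+\zeta-x_j-\alpha_j^-)}
\prod_{j>i}\frac{\Gamma(x_j+\alpha_j^--\zeta)}{\Gamma(x_j+\alpha_j^+-\zeta)},
\label{E}
\end{equation}
where $e_i(\zeta)=1/[\Gamma(1+\zeta-\alpha_i^-)\Gamma(\alpha_i^+-\zeta)]$.

To compute $\det M_0$, we let the periods of $R$ be arbitrary. The residues of $R$ are then related to $\psi$ and the $g$ periods by a unimodular change of variables. So $\det M_0$ is $\pm\prod_x\pi^{-1}\sin\pi\alpha_x$ times the determinant of the map from the residues to the values $R(\xi_x)$ and the periods.

Write $R$ as a polynomial divided by $\prod_Y(\zeta-y)$. The map from the coefficients of this polynomial to the residues has determinant $\pm1/V(Y)$, where $V$ is the Vandermonde product. Take as monic basis the $\zeta^m$ with $m<|X|$ and the $\zeta^{b-1}\prod_x(\zeta-\xi_x)$ with $b\le g$. In this basis the map to values and periods is block triangular, and we obtain
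\begin{equation}
\det M_0=|\widehat\Pi|\;\frac{V(\xi)\,V(Y)}{\prod_{x\in X,\,y\in Y}|\xi_x-y|}\;\prod_{x\in X}\frac{\sin\pi\alpha_x}\pi .
\label{cauchy}
\end{equation}
With $d_{ij}=x_j-x_i+1$, the products telescope to
\begin{equation}
\det M_0=|\widehat\Pi|\prod_iG(1-\lambda_i)\prod_{i<j}
\frac{G(d_{ij}+\alpha_j^--\alpha_i^+)\,G(d_{ij}+\alpha_j^+-\alpha_i^-)}{G(d_{ij}+\alpha_j^--\alpha_i^-)\,G(d_{ij}+\alpha_j^+-\alpha_i^+)} .
\label{exact}
\end{equation}
For a single segment this is the formula of \cite{bs}.

To check (\ref{exact}), first replace $Y$ by $X$ in the products of (\ref{cauchy}), and set
\[
\Lambda_d=\frac{G(d+1+\alpha'-\alpha)\,G(d+1)}{G(d+1+\alpha')\,G(d+1-\alpha)} .
\]
Two sites at distance $d$, with $\alpha$ on the left and $\alpha'$ on the right, contribute $\Lambda_{d+1}\Lambda_{d-1}/\Lambda_d^2$. A single site contributes $\Lambda_1/\Lambda_0$ with $\alpha'=\alpha$. Thus a segment of length $d$ gives $\Lambda_d/\Lambda_0$, and two segments $[a,b)$ and $[a',b')$ with $b\le a'$ give $\Lambda_{b'-a}\Lambda_{a'-b}/(\Lambda_{b'-b}\Lambda_{a'-a})$. Their product is the one in (\ref{exact}), but with $\alpha^+=0$ at the right end of each block. We now restore these $g$ endpoints to $Y$, one at a time. Adding $x_i$ divides the product by $|\widehat W(x_i)|$, computed with the poles already present. By (\ref{E}), this is exactly the effect on (\ref{exact}) of raising $\alpha_i^+$ from 0 to 1.

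Both sides of (\ref{exact}) are continuous in the angles, so it also holds when some of them are 0 or 1. By the Stirling formula for $G$, the factor of the pair $i<j$ is asymptotic to $d_{ij}^{\lambda_i\lambda_j}$. Therefore
\begin{equation}
\det M_0=(1+o(1))\prod_iG(1-\lambda_i)\;\cZ .
\label{M0}
\end{equation}

We also need the matrices $F_\alpha=b_\alpha M_0^{-1}$, with rows in $\Z$ and columns in $X$. Take again all angles in $(0,1)$, and let $\psi$ be the column $x$ of $M_0^{-1}$. Its function $R$ vanishes at all $\xi_{x'}$ with $x'\ne x$, and is $O(\zeta^{-2})$ at infinity. So $R=\widehat W p/(\zeta-\xi_x)$ for a real polynomial $p$ of degree less than $g$.

On a block $J_a$ that does not contain $x$, the zeros and poles of $\widehat W/(\zeta-\xi_x)$ interlace, so its residues have a constant sign. The residues of $R$ add up to zero there, so $p$ has a zero $y_a\in J_a$. This accounts for all zeros of $p$. With $\zeta=y+\alpha$, we conclude that
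\begin{equation}
F_\alpha(y,x)=(-1)^{x+y}\frac{E(\zeta)}{E'(\xi_x)\,(\zeta-\xi_x)}\prod_{a:\,x\notin J_a}\frac{\zeta-y_a}{\xi_x-y_a}.
\label{F}
\end{equation}
For large $n$ this extends to angles 0 and 1, because $M_0$ stays invertible by (\ref{M0}) and the blocks are compact.

For $y\in\Z$, let $x_i$ be a nearest junction, and put
\begin{equation}
d(y)=1+|y-x_i|,\qquad \rho(y)=\min\big(1,d(y)/n\big)^{\lambda_i}.
\end{equation}
The reflection formula shows that $|e_i(\zeta)|\le C(1+|\zeta|)^{\lambda_i}$ in a horizontal strip. It also gives $|e_i'|=m!/\Gamma(m+1-\lambda_i)$ at the zeros $\alpha_i^++m$ and $\alpha_i^--1-m$, for $m\ge0$. Since $\lambda_i<1$, (\ref{E}) yields
\[
|E(\zeta)|\le C(n+d(y))^{-g}\rho(y)\quad\hbox{for }|\zeta-y|\le3,\qquad |E'(\xi_x)|\ge n^{-g}\rho(x)/C .
\]
We insert these bounds in (\ref{F}), using the maximum principle when $\zeta$ is close to $\xi_x$. We also note that $\sum_y\psi_y=-\lim_{\zeta\to\infty}\zeta^2R(\zeta)$. This gives
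\begin{equation}
|F_\alpha(y,x)|\le\frac{C\rho(y)}{\rho(x)\,(1+|x-y|)},\qquad \sum_y|M_0^{-1}(y,x)|\le\frac{Cn}{\rho(x)} .
\label{Fb}
\end{equation}
Finally, let $x$ and $y$ stay at fixed distances from $x_i$, and take $x_i$ as the origin. All factors in (\ref{E}) and (\ref{F}) that come from other junctions or other blocks cancel in the limit, and
\begin{equation}
F_\alpha(y,x)\longrightarrow f_\alpha(y,x)=(-1)^{x+y}\frac{e_i(y+\alpha)}{e_i'(\xi_x)\,(y+\alpha-\xi_x)} .
\label{f}
\end{equation}

We can now restore the factors $e^t$. On a conservative segment $I_j$, with angle $\alpha_j$ and projector $\chi_j$, split $t=t_0+t_++t_-$ into zero, positive and negative modes. Define
\begin{equation}
U_j=e^{-t_0}\chi_je^{-t_+}\chi_je^{-t_-}\chi_j,\qquad H_j=U_je^{t}-\chi_j,\qquad U=\sum_jU_j .
\end{equation}
The factors of $U_j$ are triangular, so $\det U=\prod_je^{-t_0^{(j)}|I_j|}$. Since $\chi_jF_{\alpha_j}=\chi_j$,
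\begin{equation}
UMM_0^{-1}=1+\sK,\qquad \sK=\sum_jH_jF_{\alpha_j}.
\label{K}
\end{equation}

Sequences that are $O(m^{-2})$ form a Banach algebra under convolution. So all the exponentials above, and $H_j$ itself, have entries bounded by $C(1+|x'-y|)^{-2}$. Moreover $H_j$ would vanish if the last two projectors in $U_j$ were removed. Hence every term of $H_j(x',y)$ passes through a site outside $I_j$, which gives the second bound $Cd(x')^{-2}$. Together,
\[
|H_j(x',y)|\le CL^{-2},\qquad L=d(x')+|x'-y|\ge d(y).
\]

The weights satisfy $\rho(y)/\rho(x')\le C\,(L/d(y))\,(L/d(x'))^{1-\epsilon}$. Indeed, if $L$ is a small fraction of $n$, both points are close to the same junction and the ratio is $(d(y)/d(x'))^{\lambda_i}$. Otherwise $\rho(y)\le CL/d(y)$ and $1/\rho(x')\le C(L/d(x'))^{1-\epsilon}$ hold separately.

Consider the conjugate matrix $\widetilde\sK(x',x)=\sK(x',x)\rho(x)/\rho(x')$. By (\ref{Fb}), the term with intermediate site $y$ in this matrix product is at most
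\begin{equation}
\frac{C\,(d(x')/L)^{\epsilon}}{d(x')\,d(y)\,(1+|x-y|)} .
\label{term}
\end{equation}
Summing over $y$, we get the uniform bound
\begin{equation}
|\widetilde\sK(x',x)|\le C\,\frac{\log2d(x)}{d(x')\,d(x)} .
\label{Kb}
\end{equation}
By Hadamard's inequality, a principal minor of order $m$ is at most $C^mm^{m/2}\prod_x d(x)^{-2}\log2d(x)$, the product being over its rows. We label each site by its nearest junction and its position relative to it. The Fredholm series of $\det(1+\sK)$ is then dominated by a convergent series independent of $n$, and the limit may be taken entry by entry.

Let $x'$ and $x$ be at fixed distances from two different junctions. The sites $y$ at distance at least $n/C$ from $x$ contribute $O(n^{-1}\log n)$ to the sum of (\ref{term}), and the others contribute $O(n^{-\epsilon})$. Such entries tend to zero. If $x'$ and $x$ are close to the same junction $x_i$, the distant sites $y$ are negligible in the same way, and dominated convergence applies to the others. The entry then converges to that of a matrix $\sK_i$, defined as in (\ref{K}) with half--lines in place of the segments and $f_\alpha$ in place of $F_\alpha$. Therefore
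\begin{equation}
\det(1+\sK)\longrightarrow\prod_i\det(1+\sK_i).
\label{lim}
\end{equation}
The Appendix shows that $\det(1+\sK_i)={\cal E}_i$. Together with (\ref{M0}) and (\ref{K}), this proves (\ref{main}).

\section{The boundary condition changing fields}

The exponentials in (\ref{main}) are boundary free energies, and the $A_i$ normalize the fields. The remaining factor $\cZ$ is M\"obius covariant. Indeed, adding the other rows of the determinant in (\ref{Z}) to the last one turns $C_g$ into a large circle. This reduces $\Pi$ to the integral (\ref{Pi}) over $s_1,\dots,s_{g-1}$ only.

Let $f$ be a M\"obius map of the UHP with no pole in $[x_1,x_N]$, so that $f(x)-f(y)=(x-y)\sqrt{f'(x)f'(y)}$. The factor $f'(s_a)$ appears with the power $1+\frac{g-2}2-\frac g2=0$. The factor $f'(x_i)$ appears with the power $\frac12\lambda_i(-g-\lambda_i)+\frac12\lambda_i(g-1)=-h_i$. Thus
\begin{equation}
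\cZ(x_1,\dots,x_N)=\prod_if'(x_i)^{h_i}\;\cZ(f(x_1),\dots,f(x_N)).
\end{equation}

A junction between an open and a biased segment has weight $-\alpha(1-\alpha)/2$. This is $-1/8$ for the closed rule, and $-3/32$ for the rule $(1,1,0)$. For the rule $(1,2,0)$, the number $e^{2\pi i\alpha}=(3-4i)/5$ is not a root of unity. The weight is then transcendental, by the Gelfond--Schneider theorem.

A right wind followed by a closed segment has charges $(-1,\frac12,-\frac12)$ and weights $(0,\frac38,-\frac18)$. For lengths $n_1$ and $n_2$,
\begin{equation}
\cZ=(n_1+n_2)^{1/2}\,n_1^{-1/2}\,n_2^{-1/4}.
\end{equation}
A left wind followed by a closed segment gives $\cZ=n_2^{1/4}$, and a left wind followed by a right wind gives $\cZ=1$. These three forms were inferred from numerical data in \cite{wind}.

For two separate segments with angles $\alpha$ and $\alpha'$, we send the junctions to $0,\eta,1,\infty$, where $\eta=x_{12}x_{34}/(x_{13}x_{24})$ and $x_{ij}=x_i-x_j$. Then $\Pi$ becomes Euler's integral, and
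\begin{equation}
\frac{Z(I,I')\,Z_\op}{Z(I)\,Z(I')}\longrightarrow(1-\eta)^{\alpha'(1-\alpha)}\;{}_2F_1(1-\alpha,\alpha';1;\eta).
\label{hyp}
\end{equation}
For two closed segments this is $\frac2\pi(1-\eta)^{1/4}K(\eta)$, with $K$ the complete elliptic integral, as predicted in \cite{r,pr}.

The limit $\eta\to1$ describes the fusion of two fields across a shrinking open segment. For $0<\alpha,\alpha'<1$, it has two channels whose exponents differ by $\alpha-\alpha'$. They produce a logarithm exactly when $\alpha=\alpha'$, and then ${}_2F_1\sim-\pi^{-1}\sin\pi\alpha\,\log(1-\eta)$. The logarithmic coefficient $-1/\pi$ found in \cite{pr} on a closed boundary is the case $\alpha=1/2$.

For a closed segment, $t=\frac12\log q$ is even and vanishes at $k=0$. Its mean is $t_0=-2G_{\rm c}/\pi$, where $G_{\rm c}$ is Catalan's constant \cite{r}. The product of the two constants (\ref{A}) at its ends is therefore
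\begin{equation}
A=e^{-G_{\rm c}/\pi}\;G(\tfrac32)^2\,\exp\sum_{m\ge1}m\,t_m^2 .
\end{equation}
The value $1.18894$ quoted in \cite{r,pr} is this expression without its first factor. That factor arises because the smooth part of the symbol in Widom's constant must be normalized to have geometric mean 1. It cancels from ratios such as (\ref{hyp}).

The other geometry of \cite{pr}, with open segments in a closed boundary, also follows from (\ref{main}). Let the open set $I$ consist of $g$ segments $[x_{2a-1},x_{2a})$, and let $W$ and $\Pi$ be defined with all $\lambda_i=-1/2$. On the boundary, $1+\Delta_{\rm cl}^{-1}$ has the symbol $1/(1-q)$. The regularized ratio $(Z/Z_{\rm cl})_\reg$ of \cite{pr} is the Gram determinant of the form
\[
{\cal Q}(v)=\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\,\frac{|\hat v(k)|^2}{1-q(k)}
\]
in the basis $\delta_x-\delta_{x_1}$ of neutral vectors on $I$.

We make a unimodular change to the basis formed by the dipoles $\delta_x-\delta_{x+1}$ inside the segments and the $g-1$ vectors $\delta_{x_{2a-1}}-\delta_{x_{2a+1}}$. The dipole block has the symbol $|1-\sigma|^2/(1-q)=q^{-1/2}b_{1/2}$, on segments shorter by one site. Formula (\ref{main}) applies with $t=-\frac12\log q$, and shows that its determinant is asymptotic to $A^ge^{2G_{\rm c}|I|/\pi}\cZ$.

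The Schur complement is the minimum of $\cal Q$ for given total charges on the segments. Since $1-q\sim|k|$, it converges to the minimum of the energy $-\frac1\pi\iint\log|s-s'|\,v(s)v(s')$. The upper bound follows by sampling smooth densities. The lower bound follows from the Dirichlet principle and the inequality ${\cal Q}(v)\ge2\sum_xv_x\varphi_x-\int\frac{\dd k}{2\pi}(1-q)|\hat\varphi|^2$. Here $\varphi$ samples a smooth, compactly supported potential that is constant near each segment.

The continuum minimizer has a constant potential on each segment, and its Stieltjes transform is $Wp$ with $\deg p\le g-2$. Its charges are the periods of $Wp$. Its potential differences are the integrals of $Wp/\pi$ over the gaps. The determinant of the Schur complement is the ratio of the determinants of these two linear maps, and the denominator is $|\Pi|$. Hence
\begin{equation}
\Big(\frac Z{Z_{\rm cl}}\Big)_\reg\sim A^g\,e^{2G_{\rm c}|I|/\pi}\prod_{i<j}(x_j-x_i)^{1/4}\,
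\Big|\det\Big[\frac1\pi\int_{x_{2a}}^{x_{2a+1}}s^{b-1}|W(s)|\,\dd s\Big]_{a,b=1}^{g-1}\Big| .
\end{equation}
For $g=2$, the ratio analogous to (\ref{hyp}) tends to $\frac2\pi(1-\eta)^{1/4}K(1-\eta)$. This is the second 4--point function of \cite{pr}.

\section{Unit heights and isolated dissipation}

We return to the geometry of Section 3. Bulk points are taken within distance $Cn$ of the origin and at distance at least $n/C$ from the boundary. Let $\la\cdot\ra$ denote the average over the $s_a$ with the weight in (\ref{Pi}), the contours leaving the bulk points outside. Define
\begin{equation}
S(\zeta,w)=\frac{W(\zeta)}{W(w)\,(\zeta-w)}\Big\la\prod_{a=1}^g\frac{\zeta-s_a}{w-s_a}\Big\ra,
\qquad R_w(\zeta)=\frac1{\zeta-w}-S(\zeta,w).
\label{S}
\end{equation}
The period of $S$ around $C_a$ vanishes, because its integrand is antisymmetric in $\zeta$ and $s_a$. So $R_w$ is holomorphic outside the blocks and has zero periods. We may then set
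\begin{equation}
\cG_\reg(z,w)=\frac1{2\pi}\log|z-\bar w|+\frac1{4\pi}\int_{\bar z}^z(R_w-R_{\bar w})\,\dd\zeta,\qquad
\cG=\cG_\reg-\frac1{2\pi}\log|z-w| .
\label{G}
\end{equation}
The function $\cG$ is real and vanishes when $z$ is on the open boundary. Its derivative $\partial_z\cG$ is $iW(z)$ times a rational function which is real on the real axis. On a conservative segment, $\arg W=\pi\alpha$ modulo $\pi$, so that $\cG$ obeys the oblique condition $u\,\partial_y\cG+(r-l)\,\partial_x\cG=0$.

We now prove that
\begin{equation}
\Delta^{-1}(z,w)=\phi(z-w)+\gamma_0-1+\cG_\reg(z,w)+O(n^{-\epsilon}\log^3n),
\label{green}
\end{equation}
and that a lattice difference in $z$, or in $w$, or one in each, reduces the error by one factor $1/n$ per difference.

The resolvent identity gives $\Delta^{-1}(z,w)=\Delta_\op^{-1}(z,w)+f_1M^{-1}f_2$, where $f_1(y)=\Delta_\op^{-1}(z,y+i)$ and $f_2(x)=-(\Delta\Delta_\op^{-1})(x+i,w)$. Both vectors are $O(1/n)$. Put
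\[
f_1^0(y)=\frac1\pi\int_y^{y+1}{\rm Im}\,\frac{\dd s}{s-z},\qquad
f_2^0(x)=\frac{\sin\pi\alpha_x}\pi\,{\rm Im}\,\frac1{\xi_x-w}.
\]
By (\ref{phi}), $f_1=f_1^0+O(n^{-2})$ and $f_2=\kappa f_2^0+O(n^{-2})$ on each segment. The entries of $U_j$ decay quadratically, and its row sums are $1/\kappa+O(1/d(x))$. Hence $Uf_2=f_2^0+O(\log n/(n\,d(x)))$.

By (\ref{K}), $M^{-1}=M_0^{-1}(1+\sK)^{-1}U$, and (\ref{Fb}) gives $|(f_1M_0^{-1})(x)|\le C/\rho(x)$. The limit (\ref{lim}) is not zero. Fredholm's formula for the resolvent and Hadamard's inequality then show that $\widetilde\sK(1+\widetilde\sK)^{-1}$ also obeys (\ref{Kb}). Replacing $(1+\sK)^{-1}$ by 1 therefore costs at most
\[
C\sum_{x'\in X}\frac1{d(x')}\sum_{x\in X}\frac{\log2d(x)}{d(x)}\,\frac1{n\rho(x)}\le Cn^{-\epsilon}\log^3n .
\]
The replacements of $Uf_2$ by $f_2^0$ and of $f_1$ by $f_1^0$ cost $O(n^{-\epsilon}\log^2n)$ and $O(1/n)$.

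It remains to compute $f_1^0M_0^{-1}f_2^0$, and by continuity we may take all angles in $(0,1)$. Let $\widehat R_w$ be (\ref{S}) with $\widehat W$ in place of $W$. It is a function of the form (\ref{R}), and $\widehat R_w(\xi_x)=1/(\xi_x-w)$. So $\psi=M_0^{-1}f_2^0$ corresponds to $R=(\widehat R_w-\widehat R_{\bar w})/2i$. Integrating (\ref{R}) term by term gives
\[
f_1^0\cdot\psi=-\frac1{2\pi i}\int_{\bar z}^zR\,\dd\zeta=\frac1{4\pi}\int_{\bar z}^z(R_w-R_{\bar w})\,\dd\zeta+O(1/n).
\]
This proves (\ref{green}). By (\ref{phi}), the lattice differences of $f_1$ and $f_2$, multiplied by $n$, satisfy the same estimates as $f_1$ and $f_2$. The same argument then proves the statement on differences.

A unit mass at $z$ adds to $\Delta$ the projector $D_z$ on that site. Cutting the three bonds from $z$ to $z+e$, for $e=1,-1,i$, subtracts a matrix $B_z$. The ratio $\det(\Delta-B_z)/\det\Delta$ is the probability that $z$ is a leaf of the spanning tree pointing downwards. For open and closed boundaries it is also the probability that $z$ has height 1 \cite{md}. For biased rules we only claim the first interpretation. Its value on the plane is $P_1=2(\pi-2)/\pi^3$.

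Take points $z_1,\dots,z_m$ at mutual distances at least $n/C$, and split their labels into masses $\cal M$ and heights $\cal H$. The joint correlator, with $P_1$ subtracted from each height variable, is
\begin{equation}
{\cal C}=\sum_{{\cal H}'\subset{\cal H}}(-P_1)^{|{\cal H}\setminus{\cal H}'|}\;
\frac{\det\big[\Delta+\sum_{k\in\cal M}D_{z_k}-\sum_{k\in{\cal H}'}B_{z_k}\big]}{\det\Delta}.
\end{equation}
Let $\cG_{kk}=\cG_\reg+\gamma_0$, and $\cG_{kl}=\cG$ for $k\ne l$. Then
\begin{equation}
\boxed{\;{\cal C}=\prod_{k\in\cal H}\big(-\pi P_1\,\nabla_{z_k}\!\cdot\!\nabla_{w_k}\big)\,
\det\big[\cG_{kl}(z_k,w_l)\big]\Big|_{w=z}+O\big(n^{-2|{\cal H}|-\epsilon}\log^{m+3}n\big).\;}
\label{bulk}
\end{equation}

Indeed, each ratio is a determinant with one index per mass and three bond indices per height. Its entries are given by (\ref{green}). At a height site, the identity and the term $\phi(z-w)$ produce a block $1-T$. The entry $T_{ee'}$ is $\frac12$, $\frac12-\frac1\pi$ or $\frac2\pi-\frac12$ for equal, perpendicular or opposite bonds. Viewing the bonds as vectors in the plane, one finds
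\begin{equation}
\det(1-T)=P_1,\qquad \sum_{e,e'}(1-T)^{-1}_{ee'}\;e\otimes e'=\pi\,{\mathbb I}_2 .
\label{T}
\end{equation}
We factor out the blocks $1-T$ and expand in principal minors with respect to the bond indices. The alternating sum keeps the minors that contain at least one bond of every height site. Each bond index costs a factor $n^{-2}$, so the leading minors contain exactly one. Summing them with (\ref{T}) gives (\ref{bulk}).

The differential $[S(\zeta,w)-S(\zeta,\bar w)]\dd\zeta$ has the form $Wp\,\dd\zeta/[(\zeta-w)(\zeta-\bar w)]$ with $\deg p\le g$. It is determined by its residues and its zero periods. This description is invariant under the M\"obius maps $f$ of Section 5, and hence so is $\cG$, while $\cG_\reg(z,z)$ increases by $\frac1{2\pi}\log|f'(z)|$. In all the correlators (\ref{bulk}), the height defect therefore has weights $(1,1)$, and the mass insertion transforms as $\omega\to\omega-\frac1{4\pi}\log|f'|^2$. These are the identifications of \cite{mr,pr}.

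For one block, $S=W(\zeta)/[W(w)(\zeta-w)]+W(\zeta)$. A single height gives ${\cal C}\simeq-P_1\,{\rm Re}\,\partial_wS(z,w)|_{w=\bar z}$, and a single mass gives ${\cal C}\simeq\gamma_0+\cG_\reg(z,z)$. For a closed segment $[-a,a]$ and $y={\rm Im}\,z$, these are respectively
\begin{equation}
\frac{P_1}{4y^2}\,\frac{|z|^2-a^2}{|z^2-a^2|}\qquad\hbox{and}\qquad
\gamma_0+\frac1{2\pi}\log\frac{4y\,|z^2-a^2|}{|z^2-a^2|+|z|^2-a^2},
\end{equation}
in agreement with the LCFT formulas of \cite{pr}.

Finally, (\ref{main}) and (\ref{green}) are tied together by the conformal Ward identity. The expectation value of the fermionic stress tensor is ${\cal T}(z)=4\pi\,\partial_z\partial_w\cG_\reg|_{w=z}$. Expanding (\ref{S}) gives ${\cal T}=\frac12\la j^2-j'\ra$, with $j=\sum_i\lambda_i/(z-x_i)+\sum_a1/(z-s_a)$. After decomposition in partial fractions, the terms with poles at the $s_a$ are total derivatives in (\ref{Pi}). What remains is
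\begin{equation}
{\cal T}(z)=\sum_i\Big[\frac{h_i}{(z-x_i)^2}+\frac{\partial_{x_i}\log\cZ}{z-x_i}\Big],
\end{equation}
which is the identity for primary fields of weights (\ref{h}).

\section{Conclusions}

Biased topplings provide the sandpile with a line of boundary conditions, which joins the two winds and passes through the closed condition. We have derived from the lattice the multipoint correlators of the fields that connect these conditions to each other and to the open one, with their normalizations. Masses and unit height defects can be inserted in any number.

Some cases are not covered. The two fields of \cite{wind} at which opposite winds meet head on involve an isolated site between the winds, and lie outside our assumptions. When the boundary is closed at infinity, we have only treated partition functions with open and closed segments. For biased rules, the relation between heights and spanning trees remains to be worked out. It would also be interesting to determine which indecomposable representations lie behind the logarithm in (\ref{hyp}) for general $\alpha$.

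\section*{Appendix}

We compute $\det(1+\sK_i)$, defined by its Fredholm series. Put the junction at the origin and write $\lambda=\lambda_i$. Let $Q$ and $P$ be the projectors on $x<0$ and $x\ge0$, where the functions are $t$ and $t'$. The constants $t_0$ and $t_0'$ cancel, and we omit them. If one side is open, its rows of $\sK_i$ vanish because $t=0$ there. We may thus always work on the whole of $\Z$.

We first factorize the matrices (\ref{f}). Let $c_{y,x}=(1+\lambda)_y(1-\lambda)_x/(y!\,x!)$ in Pochhammer notation, with $c=0$ if an index is negative. For $\alpha=\alpha^-$, (\ref{f}) equals $\delta_{xy}$ when $y<0$, while for $x,y\ge0$,
\[
f_{\alpha^-}(y,x)=\frac{\lambda\,c_{y,x}}{y-x+\lambda},\qquad
f_{\alpha^-}(y,-1-x)=\frac{\lambda\,c_{y,x}}{y+x+1}.
\]
For $\lambda=0$ or $-1$ these are read by continuity. One checks directly that
\[
\frac{\lambda(c_{y,x}-c_{y-1,x-1})}{y-x+\lambda}=\frac{(\lambda)_y}{y!}\frac{(-\lambda)_x}{x!},\qquad
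\frac{\lambda(c_{y,x}-c_{y+1,x-1})}{y+x+1}=\frac{(\lambda)_{y+1}}{(y+1)!}\frac{(-\lambda)_x}{x!}.
\]
The factors on the right are the coefficients of $(1-\sigma)^{\mp\lambda}$. Set $\ell_\pm=-\lambda\log(1-\sigma^{\pm1})$. Summing these identities along diagonals and antidiagonals gives the first of the relations
\[
f_{\alpha^-}=e^{\ell_+}D,\qquad f_{\alpha^+}=e^{\ell_-}D,\qquad D=Qe^{-\ell_+}Q+Pe^{-\ell_-}P,
\]
in which every entry is a finite sum. The second follows from the reflection $x\to-1-x$, $\alpha\to1-\alpha$, which preserves $\lambda$. Consequently
\[
1+\sK_i=U\,\big(Qe^{t+\ell_+}+Pe^{t'+\ell_-}\big)\,D,\qquad
U=Qe^{-t_+}Qe^{-t_-}Q+Pe^{-t'_+}Pe^{-t'_-}P .
\]

Two approximations reduce the calculation to analytic symbols. First we truncate the Fourier series of $t$ and $t'$. The bound $O(m^{-2})$, and with it (\ref{Kb}) for $\rho=d^{\lambda}$, holds uniformly. So the Fredholm series converges as the truncation is removed, and so does (\ref{A}).

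For truncated functions, the entries $H(x',y)$ decay faster than exponentially in $|x'|+|y|$. We then replace $\sigma^{\pm1}$ by $\theta\sigma^{\pm1}$ in $\ell_\pm$, with $0<\theta<1$. Since $|\lambda|\le1$, the entries of $e^{\ell_\pm}D$ are at most $1+|x|$ in modulus. Hence $|\sK_i(x',x)|\le Ce^{-|x'|}(1+|x|)$ uniformly in $\theta$, and the series also converges as $\theta\to1$.

All factors are now bounded and invertible on $\ell^2(\Z)$, and all Hankel blocks are of trace class. By triangularity,
\[
Qe^{t+\ell_+}+Pe^{t'+\ell_-}=\big(Qe^{v}Q+Pe^{t'_--t_-+\ell_-}P\big)\,e^{t_-}e^{t'_+},\qquad v=t_+-t'_++\ell_+ .
\]
Each of $e^{t_-}$ and $e^{t'_+}$ equals its block diagonal part times a unipotent factor of determinant 1. We may therefore replace both by their block diagonal parts, and the determinant splits into two.

On a half--line, symbols whose modes have the same sign still commute. The $Q$ block is then conjugate to $e^{-t_-}e^{v}e^{t_-}e^{-v}$, and the $P$ block equals $e^{-t'_+}e^{\ell_-}e^{t'_+}e^{-\ell_-}$, all symbols being compressed to the relevant half--line.

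The Helton--Howe--Pincus formula \cite{hh} states that $\det(e^Ae^Be^{-A}e^{-B})=\exp{\rm tr}\,[A,B]$ for bounded operators with a trace class commutator. For $m,m'\ge1$, the trace of $[\sigma^m,\sigma^{-m'}]$ is $m\,\delta_{mm'}$ on the negative half--line and $-m\,\delta_{mm'}$ on the positive one. Since $(\ell_\pm)_{\pm m}=\lambda\theta^m/m$, we obtain
\[
\log\det(1+\sK_i)=\sum_{m\ge1}\Big[m\,t_{-m}\Big(t_m-t'_m+\frac{\lambda\theta^m}m\Big)+\lambda\theta^m\,t'_m\Big].
\]
Letting $\theta\to1$ and removing the truncation gives $\det(1+\sK_i)={\cal E}_i$.

\end{document}
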